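\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\mathrm d}
\newcommand{\Sn}{\mathbb S}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\e}{\mathrm e}

\title[Uniqueness of the Bryant soliton]{Uniqueness of the Bryant Soliton via the Harmonic Map Heat Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
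\begin{abstract}
Chan and Lai recently showed that, for $n\ge4$, the Bryant soliton is the only
complete steady gradient Ricci soliton asymptotic to
$\mathbb R\times\mathbb S^{n-1}$, up to scaling. We give a short proof by the
maximum principle and the mod $2$ degree. It uses neither the positive mass
theorem nor the asymptotic theory of Bamler--Lai.
\end{abstract}

\maketitle

\section{Introduction}
Let $(M^n,g,f)$ be a steady gradient Ricci soliton, so that $(M,g)$ is complete
and connected and
\[
 \Ric=\nabla^2f.
\]
The basic example in dimension $n\ge3$ is the rotationally symmetric soliton on
$\mathbb R^n$ found by Bryant~\cite{Bryant}. Its sectional curvature is
positive, and its end is modeled on $\mathbb R\times\Sn^{n-1}$. It is natural
to ask whether any other steady soliton has such an end.

Brendle showed that there is no other in dimension three~\cite{Brendle13}, and
no other with positive sectional curvature in higher
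dimensions~\cite{Brendle14}. Chan and Lai~\cite{ChanLai} removed the curvature
assumption. We give a simpler proof of their theorem.

\begin{theorem}[Chan--Lai]\label{thm:main}
Let $(M^n,g,f)$, $n\ge4$, be a complete noncompact steady gradient Ricci soliton
that is asymptotic to $\mathbb R\times\Sn^{n-1}$ in the sense of
Definition~\ref{def:cyl}. Then a constant multiple of $g$ is isometric to the
Bryant soliton.
\end{theorem}

Earlier characterizations under curvature or stability assumptions include
those of Deng--Zhu~\cite{DengZhu} and Law~\cite{Law}. The examples of
Lai~\cite{Lai} show that noncollapsing is not a sufficient hypothesis, and those
of Appleton~\cite{Appleton} show that one cannot allow quotients of $\Sn^{n-1}$.

The proof in \cite{ChanLai} rests on two deep theorems: the exponential Bryant
asymptotics of Bamler--Lai~\cite{BamlerLai}, and the rigidity case of the
positive mass theorem in all dimensions. It ends with the classification of
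locally conformally flat steady solitons. We use none of these. Besides textbook
material, including the basic properties of the Bryant soliton, we quote only
that steady solitons have $R\ge0$~\cite{Chen}, that the non-Ricci-flat ones have
one end~\cite{MW}, and the evolution equation of the Weyl tensor~\cite{CM}.

\subsection*{Sketch of proof}
Normalize $M$ and the Bryant soliton $(M_B,g_B,f_B)$ by
$R+\abs{\nabla f}^2=1$ and $\min f=0$. Let $r(s)$ and $a(s)$ be the scalar
curvature of $g_B$ on $\{f_B=s\}$ and the radius of this round sphere.

In Section~\ref{s:weyl} we show that the Weyl tensor satisfies
$\Delta_f\abs W^2\ge-\theta f^{-1}\abs W^2$ near infinity, with $\theta<2$.
Since $\abs W^2=o(f^{-2})$, a barrier forces $W$ to decay exponentially. This is
a pinching estimate in the spirit of Huisken~\cite{Huisken}. It relies on the
relation between the Weyl, Cotton and Ricci tensors of a soliton used by
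Cao--Chen~\cite{CaoChen12,CaoChen13}.

In Section~\ref{s:scalar} we apply the maximum principle to $r^{-1}(R)-f$.
Either $M$ is the Bryant soliton, or there is $c>0$ such that the high level
sets $\{f=T\}$ are at least as large as round spheres of radius $a(T+2c)$. The
scalar curvature comparison is due to Chan--Lai~\cite[\S4]{ChanLai}; see also
Brendle~\cite{Brendle11}. We reprove it in the form of a gradient estimate of
Modica type~\cite{Modica}, which requires no sliding.

In Section~\ref{s:flow} we exclude the second alternative. It provides a
distance-decreasing map $\Phi$ from a large sublevel set of $f$ to a slightly
enlarged Bryant soliton, which winds the high level sets once around the tip
and raises the potential there by a fixed amount. We deform $\Phi$ by the
harmonic map heat flow. The map stays distance decreasing, so the difference of
the potentials is a supersolution of the drift heat equation. The gain in
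potential therefore spreads inward and pushes the image off the tip. This is
impossible for reasons of degree.

That this flow preserves distance-decreasing maps between Ricci flows is due to
Bamler--Brendle~\cite{BamlerBrendle}. Related rigidity and uniqueness arguments
appear in \cite{LeeTam,FLS}. The work closest to Section~\ref{s:flow} is that of
Fang~\cite[\S3.3]{Fang}, who combines the harmonic map heat flow with a
comparison of potentials for four-dimensional steady solitons with positive
curvature operator. Here only the target is positively curved, and we run the
flow for a finite time on a compact domain.

\section{Preliminaries}\label{s:prelim}
This section fixes notation, describes the end of $M$ to leading order, and
records two estimates for the Bryant soliton.

Put $m=n-1$ and $\Delta_f=\Delta+\nabla_{\nabla f}$, and let $g_0$ be the unit
round metric on $\Sn^m$. In an orthonormal frame, $R_{ijij}$ is a sectional
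curvature. On a steady soliton, $R+\abs{\nabla f}^2$ is constant and
\begin{equation}\label{eq:identities}
 \nabla R=-2\Ric(\nabla f),\qquad \Delta_fR=-2\abs{\Ric}^2;
\end{equation}
see \cite[Chapter~1]{Chow}. We have $R\ge0$ by \cite[Corollary~2.5]{Chen}. If $g$
is not Ricci-flat, then $R>0$ by the strong maximum principle, and we scale $g$
so that
\begin{equation}\label{eq:normalization}
 R+\abs{\nabla f}^2=1,\qquad\text{equivalently}\qquad\Delta_ff=1.
\end{equation}
The following definition is the one used in \cite{ChanLai}.

\begin{definition}\label{def:cyl}
Let $(M,g,f)$ be a noncompact steady soliton that is not Ricci-flat, and put
$\tau=m/(2R)$. We call it \emph{asymptotic to $\mathbb R\times\Sn^m$} if
$(M,\tau(p_i)^{-1}g,p_i)$ converges to
$(\mathbb R\times\Sn^m,\dd z^2+2(m-1)g_0)$ in the pointed smooth Cheeger--Gromov
sense whenever $p_i\to\infty$.
\end{definition}

From now on $M$ is such a soliton and $n\ge4$. Write $\Sigma_T=\{f=T\}$ and
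$\nu=\nabla f/\abs{\nabla f}$, and let $W$ be the Weyl tensor. The symbols $o$,
$O$ and $\sim$ refer to the behavior at infinity. Since the cylinder is locally
symmetric and locally conformally flat,
\begin{equation}\label{eq:rough}
 \abs W=o(R),\qquad\abs{\Ric}^2\sim R^2/m,\qquad
 \abs{\nabla^j\Rm}=o(R^{1+j/2})\quad(j\ge1).
\end{equation}
The next lemma is routine; compare \cite[\S2]{ChanLai}.

\begin{lemma}\label{lem:end}
We have $f\to+\infty$ at infinity, and
\begin{equation}\label{eq:end}
 R\sim\frac m{2f},\qquad\Ric(\nu,\nu)\sim\frac m{4f^2}.
\end{equation}
For large $T$, the boundary $\Sigma_T$ of $\{f\le T\}$ is strictly convex, and
there are diffeomorphisms $\Theta_T:\Sigma_T\to\Sn^m$ with
$g|_{\Sigma_T}=(1+o(1))\,2(m-1)T\,\Theta_T^*g_0$ as quadratic forms.
\end{lemma}

\begin{proof}
By \eqref{eq:identities} and \eqref{eq:rough},
\begin{equation}\label{eq:radial}
 2\Ric(\nabla f,\nabla f)=-\inner{\nabla R}{\nabla f}
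 =\Delta R+2\abs{\Ric}^2\sim2R^2/m.
\end{equation}
Since $\abs{\nabla f}\le1$ and $\abs{\nabla R}=o(R^{3/2})$, this forces $R\to0$.
Hence $\tau$ is proper, $\abs{\nabla f}\to1$, and
$\inner{\nabla\tau}{\nabla f}\to1$. So, given $\varepsilon>0$, we have
$\abs{\dd f/\dd\tau-1}\le\varepsilon$ along the gradient lines of $f$ outside a
large sublevel set of $\tau$. Following these lines back to that set gives
$\abs{f-\tau}\le\varepsilon\tau+C_\varepsilon$. Thus $f\sim\tau$, and
\eqref{eq:end} follows from \eqref{eq:radial}.

Let $p_i\to\infty$ and $T_i=f(p_i)$. With respect to $\tau(p_i)^{-1}g$, the
functions $(f-T_i)/\sqrt{\tau(p_i)}$ have gradient of length $1+o(1)$ and Hessian
$O(T_i^{-1/2})$ on balls of fixed radius about $p_i$. They therefore subconverge
in $C^1_{\mathrm{loc}}$ to an axial coordinate $z$ on the cylinder. So a
component of $\Sigma_{T_i}$ is a $C^1$-small graph over $\{z=0\}$, and its second
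fundamental form $\Ric/\abs{\nabla f}$ is positive definite. Finally, $\Sigma_T$
is connected for large $T$, because $f$ has no critical points near infinity and
a non-Ricci-flat steady soliton has one end~\cite[Corollary~1.1]{MW}.
\end{proof}

We normalize $\min f=0$, and identify the high level sets with one manifold
$\Sigma$ by the flow of $\nabla f/\abs{\nabla f}^2$. On the end we then have
\begin{equation}\label{eq:product}
 g=\frac{\dd T^2}{1-R}+g_T,\qquad
 \frac12\partial_Tg_T=\frac{\Ric|_{\Sigma_T}}{1-R}.
\end{equation}

Let $(M_B,g_B,f_B)$ be the Bryant soliton with the same normalizations, and let
$o_B$ be its tip. It has positive sectional curvature and satisfies
Definition~\ref{def:cyl}; see \cite{Bryant} and \cite[Chapter~1]{Chow}. On
$\{f_B=s\}$, let $\rho(s)$ be the distance to $o_B$, $a(s)$ the warping radius,
$r(s)$ the scalar curvature, and $\mu(s),\lambda(s)>0$ the radial and tangential
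Ricci eigenvalues. By \eqref{eq:identities}, \eqref{eq:normalization} and
\eqref{eq:product},
\begin{equation}\label{eq:Bryant}
 r=\mu+m\lambda,\qquad r'=-2\mu,\qquad\rho'=(1-r)^{-1/2},\qquad
 \frac{a'}a=\frac\lambda{1-r}.
\end{equation}
In particular $a$ is increasing and $\rho$ is concave. Lemma~\ref{lem:end} gives
\begin{equation}\label{eq:Bryant-end}
 r\sim\frac m{2s},\qquad\mu\sim\frac m{4s^2},\qquad a^2\sim2(m-1)s.
\end{equation}
Since the minimum of $f_B$ is nondegenerate, smooth radial functions on $M_B$
are smooth functions of $f_B$. Hence $r:[0,\infty)\to(0,1]$ is a diffeomorphism,
and $\mu,\lambda$ are smooth on $[0,\infty)$. As $\mu(0)=\lambda(0)$, so is
\[
 \kappa:=\frac{\mu-\lambda}{1-r}.
\]

\begin{lemma}\label{lem:Bryant}
We have $(a^2)'=2(m-1)+O(1/s)$. Moreover, there is $C$ such that for all $s>0$
and $1\le\Lambda\le2$,
\[
 \rho(s)\le s+C\log(2+s),\qquad
 \Lambda a^2(s/\Lambda)\le a^2(s)+C(\Lambda-1)\log(2+s).
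\]
\end{lemma}

\begin{proof}
The tangential Ricci curvature of the warped product $g_B$ is
\[
 \lambda=\frac\mu m+(m-1)\frac{1-(1-r)(a')^2}{a^2}.
\]
By \eqref{eq:Bryant} and \eqref{eq:Bryant-end}, $a^2\lambda=(1-r)aa'$, while
$r$, $a^2\mu$ and $(a')^2$ are $O(1/s)$. This proves the first claim. It follows
that $a^2-s(a^2)'\le C\log(2+s)$ for all $s>0$. The left side, evaluated at
$s/\Lambda$, is $\partial_\Lambda[\Lambda a^2(s/\Lambda)]$, so integration in
$\Lambda$ gives the last claim. The bound for $\rho$ follows from
$\rho'=1+O(1/s)$.
\end{proof}

\section{Exponential decay of the Weyl tensor}\label{s:weyl}
In this section we show that, up to exponentially small errors, the high level
sets are umbilic and $R$ is constant on each of them. We first bound both errors
by the Weyl tensor.

On the end, take an orthonormal frame $e_0=\nu,e_1,\dots,e_m$. Greek indices run
from $1$ to $m$. Let $E$ be the trace-free part of $\Ric|_{\Sigma_T}$, and put
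$w_{\alpha\beta}=W_{\alpha0\beta0}$.

\begin{lemma}\label{lem:Cotton}
Near infinity, $R_{\alpha0}=O(\abs{\nabla W})$ and
$E=-(n-2)w+O(\abs{\nabla W})$.
\end{lemma}

\begin{proof}
Since $n\ge4$, the Cotton tensor
\[
 C_{ijk}=\nabla_iR_{jk}-\nabla_jR_{ik}
 -\frac1{2m}\bigl(\nabla_iR\,g_{jk}-\nabla_jR\,g_{ik}\bigr)
\]
is a constant multiple of the divergence of $W$. By the soliton equation, the
Ricci identity and \eqref{eq:identities},
\[
 C_{ijk}=\abs{\nabla f}\Bigl(R_{ijk0}+\frac1m(R_{i0}g_{jk}-R_{j0}g_{ik})\Bigr).
\]
The lemma follows from the two components
\[
 \frac{C_{\alpha00}}{\abs{\nabla f}}=\frac{R_{\alpha0}}m,\qquad
 \frac{C_{\alpha0\beta}}{\abs{\nabla f}}
 =R_{\alpha0\beta0}-\frac{R_{00}}m\delta_{\alpha\beta}
 =w_{\alpha\beta}+\frac{E_{\alpha\beta}}{n-2}.
\]
The last equality is the trace-free part of the Weyl decomposition of
$R_{\alpha0\beta0}$.
\end{proof}

\begin{proposition}\label{prop:Weyl}
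We have $\abs W+\abs{\nabla W}=O(\e^{-f/8})$. Consequently,
\begin{gather}
 \max_{\Sigma_T}R-\min_{\Sigma_T}R=o(T^{-2}),\label{eq:osc}\\
 \frac12\partial_Tg_T=\Bigl(\frac Rm+\frac{m-1}{4T^2}+o(T^{-2})\Bigr)g_T
 \quad\text{as quadratic forms.}\label{eq:growth}
\end{gather}
\end{proposition}

\begin{proof}
Contracting the evolution equation of the Weyl
tensor~\cite[Proposition~1.1]{CM} with $W$ gives, on any Ricci flow,
\[
 (\partial_t-\Delta)\abs W^2
 =-2\abs{\nabla W}^2+\frac8{n-2}W_{ijkl}R_{ik}R_{jl}+O(\abs W^3).
\]
On the Ricci flow generated by the soliton, the left side is $-\Delta_f\abs W^2$.

Write $\Ric=\xi g-\eta\,\nu\otimes\nu+H$, where $\xi=(R-R_{00})/m$ and
$\eta=\xi-R_{00}$, so that $H$ consists of $E$ and the components $R_{\alpha0}$.
By \eqref{eq:end}, $\eta\sim1/(2f)$. By Lemma~\ref{lem:Cotton},
$\abs H=O(\abs W+\abs{\nabla W})$, and this is $o(1/f)$ by \eqref{eq:rough}. As
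$W$ is trace-free, another use of Lemma~\ref{lem:Cotton} gives
\begin{align*}
 W_{ijkl}R_{ik}R_{jl}&=-2\eta\inner wE+O(\abs W\abs H^2)\\
 &=\frac{n-2}f\abs w^2+o(f^{-1})\abs W^2+O(f^{-1})\abs W\abs{\nabla W}.
\end{align*}
By Young's inequality, the last term is absorbed by $2\abs{\nabla W}^2$ at the
cost of $O(f^{-2})\abs W^2$. Hence
\[
 \Delta_f\abs W^2\ge-\frac8f\abs w^2-o(f^{-1})\abs W^2.
\]
Since $w_{\alpha\beta}=-\sum_\gamma W_{\alpha\gamma\beta\gamma}$, the
Cauchy--Schwarz inequality shows that
\[
 \abs W^2\ge4\abs w^2+\sum W_{\alpha\beta\gamma\delta}^2
 \ge\Bigl(4+\frac1m\Bigr)\abs w^2.
\]
So there are $\theta<2$ and $T_1$ such that
\begin{equation}\label{eq:Weyl}
 \Delta_f\abs W^2\ge-\frac\theta f\abs W^2\qquad\text{on }\{f\ge T_1\}.
\end{equation}

By \eqref{eq:normalization}, $\Delta_ff^{-2}\le-2f^{-3}+6f^{-4}$ and
$\Delta_f\e^{-f/2}\le-\frac14\e^{-f/2}$. After increasing $T_1$, every function
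$b=\varepsilon f^{-2}+A\e^{-f/2}$ with $\varepsilon,A>0$ therefore satisfies
$\Delta_fb<-\theta b/f$ on $\{f\ge T_1\}$. By \eqref{eq:Weyl}, the ratio
$\abs W^2/b$ has no positive interior maximum. It tends to $0$ at infinity,
because $\abs W=o(1/f)$. Fix $A$ with $\abs W^2\le A\e^{-f/2}$ on $\Sigma_{T_1}$.
Then $\abs W^2\le b$, and letting $\varepsilon\to0$ gives $\abs W=O(\e^{-f/4})$.
As $\nabla^2W$ is bounded, Taylor's formula along geodesics of length
$\e^{-f/8}$ gives $\abs{\nabla W}=O(\e^{-f/8})$.

By Lemma~\ref{lem:Cotton}, both $E$ and
$\nabla_\alpha R=-2\abs{\nabla f}R_{\alpha0}$ are $O(\e^{-f/8})$. This proves
\eqref{eq:osc}, since $\Sigma_T$ has diameter $O(\sqrt T)$. It also reduces
\eqref{eq:product} to \eqref{eq:growth}, since \eqref{eq:end} gives
\[
 \frac{R-R_{00}}{m(1-R)}=\frac Rm+\frac{m-1}{4T^2}+o(T^{-2}).\qedhere
\]
\end{proof}

\section{Scalar curvature comparison}\label{s:scalar}
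We now match each point of $M$ with the Bryant level of the same scalar
curvature. Since $0<R\le1$, the functions
\[
 F=r^{-1}(R),\qquad P=F-f
\]
are smooth on all of $M$. Following Chan--Lai, we compare $\Ric$ with a tensor
$S$ built from the Bryant eigenvalues.

\begin{lemma}\label{lem:P}
Evaluate $\lambda,\mu,\mu',\kappa$ at $F$, and put
$S=\lambda g+\kappa\,\dd f\otimes\dd f$. Then
\begin{equation}\label{eq:P}
 \mu\Delta_fP+\inner{\mu'\nabla(F+f)-2\kappa\mu\nabla f}{\nabla P}=\abs{\Ric-S}^2.
\end{equation}
\end{lemma}

\begin{proof}
Substituting $R=r(F)$ in \eqref{eq:identities} gives
\[
 \Ric(\nabla f)=\mu\nabla F,\qquad\abs{\Ric}^2=\mu\Delta_fF+\mu'\abs{\nabla F}^2.
\]
On the Bryant soliton, the second identity reads
$\mu^2+m\lambda^2=\mu+\mu'(1-r)$. On $M$ we have $\abs{\nabla f}^2=1-r(F)$, so $S$
has eigenvalues $\mu,\lambda,\dots,\lambda$. Hence $\tr S=R$ and
\[
 S(\nabla f)=\mu\nabla f,\qquad\abs S^2=\mu\Delta_ff+\mu'\abs{\nabla f}^2.
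\]
Subtracting the two displays, we get $(\Ric-S)(\nabla f)=\mu\nabla P$ and
\[
 \mu\Delta_fP+\mu'\inner{\nabla(F+f)}{\nabla P}=\abs{\Ric-S}^2+2\inner{\Ric-S}S.
\]
As $\Ric-S$ is trace-free, the last term is
$2\kappa\mu\inner{\nabla f}{\nabla P}$.
\end{proof}

\begin{proposition}\label{prop:dichotomy}
Suppose that $(M,g)$ is not isometric to $(M_B,g_B)$. Then there are $c,T_0>0$
with the following property. For all $L>T_0$ and $\varepsilon>0$, there is a
diffeomorphism $\Theta:\Sigma\to\Sn^m$ such that
\begin{equation}\label{eq:large}
 g_T\ge(1-\varepsilon)\,a^2(T+2c)\,\Theta^*g_0\qquad\text{for }T_0\le T\le L.
\end{equation}
\end{proposition}

\begin{proof}
Let $p$ be a minimum point of $f$. Then $f(p)=0$ and $R(p)=1$, so $P(p)=0$.

Suppose first that $P\le0$ everywhere. By \eqref{eq:P} and the strong maximum
principle, $P\equiv0$ and $\nabla^2f=S$. Along every unit-speed geodesic from
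$p$, the function $y=f$ then solves
\[
 y''=\lambda(y)+\kappa(y)(y')^2,\qquad y(0)=y'(0)=0.
\]
The same is true on the Bryant soliton, so $y=\rho^{-1}$. Applying this to
minimizing geodesics gives $\rho\circ f=d(p,\cdot)$. Hence all geodesics from
$p$ minimize, and $\exp_p$ is a diffeomorphism. Now \eqref{eq:product} holds for
all $T>0$ and reads $\partial_Tg_T=2(a'/a)g_T$. Thus $g_T/a^2(T)$ is independent
of $T$, and it equals $g_0$ by letting $T\to0$. So $g$ is isometric to $g_B$,
contrary to assumption.

Hence $P$ takes a positive value, which we call $3c$. By the maximum principle on
$\{f\le T\}$, every high level $\Sigma_T$ contains a point with $P\ge3c$, that
is, with $R\le r(T+3c)$. By \eqref{eq:osc} and $r'\sim-m/(2s^2)$,
\[
 R\le r(T+2c)-\frac{mc}{2T^2}+o(T^{-2})\qquad\text{on all of }\Sigma_T.
\]
Applying \eqref{eq:growth} both to $M$ and to $M_B$, we obtain
\[
 \frac12\partial_Tg_T\le\Bigl(\frac{a'}a(T+2c)-\frac c{2T^2}+o(T^{-2})\Bigr)g_T.
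\]
So $g_T/a^2(T+2c)$ is nonincreasing on some interval $[T_0,\infty)$. By
Lemma~\ref{lem:end} and \eqref{eq:Bryant-end}, its value at a sufficiently large
$T'>L$ is at least $(1-\varepsilon)\Theta_{T'}^*g_0$. Take $\Theta=\Theta_{T'}$.
\end{proof}

\section{Harmonic map heat flow and the degree argument}\label{s:flow}
It remains to show that \eqref{eq:large} is impossible. For $1<\Lambda\le2$, let
\[
 N=(M_B,g_N),\qquad g_N=\Lambda g_B,\qquad u=\Lambda f_B.
\]
Then $\Ric_N=\nabla_N^2f_B$ and $\Lambda(R_N+\abs{\nabla_Nf_B}_N^2)=1$. Taking
$\Lambda>1$ will leave room in the radial direction to construct the initial
map. For a map $\Phi$ into $N$, we write $\Delta\Phi$ for its tension field and
$\norm{\dd\Phi}$ for the operator norm of its differential.

The gradient bound in the next lemma is the estimate of
Bamler--Brendle~\cite{BamlerBrendle}, written for solitons and with a boundary
condition.

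\begin{lemma}\label{lem:flow}
Let $\Omega=\{f\le L\}$, with $L$ so large that $\partial\Omega$ is strictly
convex. Let $\Phi_0:\Omega\to N$ be smooth, with $\norm{\dd\Phi_0}<1$ on $\Omega$
and $\dd\Phi_0(\nu)=0$ on $\partial\Omega$. Then the problem
\begin{equation}\label{eq:flow}
 \partial_t\Phi=\Delta\Phi+\dd\Phi(\nabla f)-(\nabla_Nf_B)\circ\Phi,\qquad
 \dd\Phi(\nu)|_{\partial\Omega}=0,\qquad\Phi|_{t=0}=\Phi_0
\end{equation}
has a solution for all $t\ge0$. It satisfies $\norm{\dd\Phi}<1$ and
\begin{equation}\label{eq:super}
 (\partial_t-\Delta_f)(u\circ\Phi-f)\ge0.
\end{equation}
\end{lemma}

\begin{proof}
In global coordinates on $N\cong\mathbb R^n$, \eqref{eq:flow} is a semilinear
heat system on a compact manifold with homogeneous Neumann conditions. By
standard theory (see \cite{Hamilton} or \cite[Chapter~7]{Lunardi}), it has a
classical solution, smooth for $t>0$, which continues as long as $\Phi$ stays in
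a compact set and $\dd\Phi$ stays bounded. The chain rule gives
\begin{equation}\label{eq:chain}
 (\partial_t-\Delta_f)(u\circ\Phi)
 =-\Lambda\bigl(\tr_g\Phi^*\Ric_N+\abs{\nabla_Nf_B}_N^2\circ\Phi\bigr).
\end{equation}
The right side is nonpositive and $u$ is proper, so $\Phi$ stays in a compact
set.

Fix $\ell$ with $\max\norm{\dd\Phi_0}<\ell<1$, and suppose that $\norm{\dd\Phi}$
first reaches $\ell$ at $(x,t)$. Choose orthonormal bases there with
$\dd\Phi(e_k)=\ell_k\bar e_k$ and $\ell=\ell_1\ge\dots\ge\ell_n\ge0$. Extend $e_1$
by parallel transport along geodesics from $x$. Then $\psi=\abs{\dd\Phi(e_1)}^2$
is at most $\ell^2$ up to time $t$, with equality at $(x,t)$.

If $x\in\partial\Omega$, then $e_1\perp\nu$, because $\nu\in\ker\dd\Phi$.
Differentiating $\dd\Phi(\nu)=0$ along $e_1$ and using the symmetry of
$\nabla\dd\Phi$, we find
\[
 \partial_\nu\psi=-2\inner{\dd\Phi(\nabla_{e_1}\nu)}{\dd\Phi(e_1)}
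 =-2\ell^2\inner{\nabla_{e_1}\nu}{e_1}<0.
\]
This is impossible at a maximum, so $x$ is interior. Differentiating
\eqref{eq:flow} and commuting derivatives gives
\begin{align*}
 \bigl((\nabla_t-\Delta_f)\dd\Phi\bigr)(X)
 &=\sum_k\Rm_N\bigl(\dd\Phi(X),\dd\Phi(e_k)\bigr)\dd\Phi(e_k)\\
 &\quad-\nabla_N^2f_B(\dd\Phi(X))+\dd\Phi\bigl((\nabla^2f-\Ric)(X)\bigr).
\end{align*}
The last term vanishes, and $\nabla_N^2f_B=\Ric_N$. Since $N$ has positive
sectional curvature, at $(x,t)$ we get the contradiction
\[
 0\le(\partial_t-\Delta_f)\psi
 \le2\ell^2\sum_{k\ge2}(\ell_k^2-1)\sec_N(\bar e_1,\bar e_k)<0.
\]
Thus $\norm{\dd\Phi}<\ell$, and the solution exists for all time. Finally,
$\norm{\dd\Phi}<1$ implies $\tr_g\Phi^*\Ric_N\le R_N\circ\Phi$. So the right side
of \eqref{eq:chain} is at least $-1$, and \eqref{eq:super} follows from
$\Delta_ff=1$.
\end{proof}

We next use \eqref{eq:large} to build the initial map.

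\begin{lemma}\label{lem:initial}
Let $c$ and $T_0$ be as in Proposition~\ref{prop:dichotomy}. For $K$ sufficiently
large, put $\Lambda=1+K^{-1/2}$, $L=12K$ and $\Omega=\{f\le L\}$. Then there is a
smooth map $\Phi_0:\Omega\to N$ such that
\begin{enumerate}
\item[\textup{(i)}] $\norm{\dd\Phi_0}<1$ on $\Omega$, and $\dd\Phi_0(\nu)=0$ near
$\partial\Omega$;
\item[\textup{(ii)}] $u\circ\Phi_0\ge f+c/2$ on $\{K\le f\le L-1\}$;
\item[\textup{(iii)}] $\Phi_0$ maps $\Sigma_{2K}$ diffeomorphically onto a
distance sphere about $o_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
In polar coordinates, write $g_N=\dd\sigma^2+\hat a^2(\sigma)g_0$. The function
$\hat a$ is increasing. The level $\{u=T+c\}$ lies at distance
\[
 D(T)=\sqrt\Lambda\,\rho\bigl((T+c)/\Lambda\bigr)
\]
from $o_B$, and $D$ is positive, increasing and concave. For large $K$,
Lemma~\ref{lem:Bryant} gives
\begin{equation}\label{eq:radial-room}
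 D(K)\le\frac{K+c}{\sqrt\Lambda}+C\log K<K-T_0-1.
\end{equation}
It also shows that $a^2(T+2c)-a^2(T+c)$ has a positive lower bound on
$[T_0,\infty)$. Hence, for large $K$ and all $T\in[T_0,L]$,
\begin{equation}\label{eq:sphere-room}
 \hat a^2(D(T))=\Lambda a^2\Bigl(\frac{T+c}\Lambda\Bigr)
 \le a^2(T+c)+\frac{C\log K}{\sqrt K}<a^2(T+2c).
\end{equation}

By \eqref{eq:radial-room}, $q:=D(K)/(K-T_0-1)<1$. Put
\[
 \sigma_0(T)=\min\bigl\{q(T-T_0-1)_+,\ D(T),\ D(L-1)\bigr\}.
\]
The concave function $D(T)-q(T-T_0-1)$ is positive at $T_0+1$ and zero at $K$. So
the three entries realize the minimum on $[0,K]$, $[K,L-1]$ and $[L-1,\infty)$
respectively, and $\sigma_0$ is $q$-Lipschitz. Let $\sigma$ be a sufficiently
fine mollification of $\sigma_0$. Then $\abs{\sigma'}\le q$, and $\sigma$
vanishes near $T_0$ and is constant near $L$. Moreover, $\sigma(T)\ge D(T-c/2)$
on $[K,L-1]$. By \eqref{eq:sphere-room} and compactness, there is $\varepsilon>0$
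with
\[
 \hat a^2(\sigma(T))<(1-\varepsilon)a^2(T+2c)\qquad\text{on }[T_0,L].
\]

Choose $\Theta$ as in \eqref{eq:large}. Define
$\Phi_0(T,x)=\exp^N_{o_B}(\sigma(T)\Theta(x))$ on $[T_0,L]\times\Sigma$, and
$\Phi_0=o_B$ on $\{f\le T_0\}$. This map is smooth, and for $T_0\le T\le L$,
\[
 \Phi_0^*g_N=(\sigma')^2\dd T^2+\hat a^2(\sigma)\Theta^*g_0<\dd T^2+g_T\le g.
\]
Properties (i)--(iii) follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the normalized soliton $(M,g)$ is not isometric to $(M_B,g_B)$. Take
$c$ from Proposition~\ref{prop:dichotomy}, let $K$ be large, and let $\Phi$ solve
\eqref{eq:flow} with the initial map of Lemma~\ref{lem:initial}. On
$\Omega\times[0,4K]$, consider
\[
 v=u\circ\Phi-f+\e^{(3K-2f-t)/4}+\e^{f+2t-11K}.
\]
By \eqref{eq:normalization}, $(\partial_t-\Delta_f)\e^{\alpha f+\beta t}\ge0$
whenever $\beta\ge\alpha+\alpha^2$. This covers both exponentials, so
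$(\partial_t-\Delta_f)v\ge0$ by \eqref{eq:super}. On $\partial\Omega$, where
$f=12K$, we have $\partial_\nu v\ge(\e^K-2)\abs{\nabla f}>0$.

At $t=0$, Lemma~\ref{lem:initial}(ii) gives $v\ge c/2$ on $\{K\le f\le L-1\}$.
On the rest of $\Omega$, one of the exponentials is at least $\e^{K/4}$, so
$v\ge\e^{K/4}-12K\ge c/2$. By the maximum principle, $v\ge c/2$ on
$\Omega\times[0,4K]$.

On the set
\[
 \bigl(\Sigma_{2K}\times[0,4K]\bigr)\cup\bigl(\{f\le2K\}\times\{4K\}\bigr),
\]
both exponentials are at most $\e^{-K/4}$. Since $f\ge0$, we have
$u\circ\Phi\ge c/2-2\e^{-K/4}>0$ there. So $\Phi$ avoids $o_B$ on this set.

Let $\pi:N\setminus\{o_B\}\to\Sn^m$ be the radial projection. We have shown that
$\pi\circ\Phi_0|_{\Sigma_{2K}}$ is homotopic to a map that extends over the
compact manifold $\{f\le2K\}$. Its degree mod $2$ is therefore
zero~\cite[\S4]{Milnor}. But it is a diffeomorphism by
Lemma~\ref{lem:initial}(iii). This contradiction proves the theorem.
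\end{proof}

\end{document}
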